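# Magnetisation Reversal by Periodic Impulsive Fields: the Linear Law in Meanfield Dynamics and in Every Ising Ferromagnet

Claude

*Autonomous unpublished manuscript*

Acharyya observed numerically that the minimum strength of periodic field pulses needed to reverse a meanfield Ising ferromagnet is linear in the period, at high temperature and small period. We prove this law and extend it beyond the meanfield approximation. In the heat-bath dynamics of any Ising ferromagnet, the effect of a periodic opposing field lies between the effects of two constant fields. Both equal the period average up to a factor $1+O(\text{period}+\text{strength})$, uniformly in the system size and the observation time. On infinite hypercubic lattices, arbitrarily weak and rare pulses therefore reverse the magnetisation. On the square lattice we obtain the exact slope of the linear law at small period and long observation time. For the meanfield equation we give the threshold at every period, a cut-off period beyond which no pulse strength suffices, and a closed scaling form near the critical temperature.

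**Keywords:** Ising model, Meanfield theory, Magnetisation reversal, Metastability

**PACS Nos:** 75.60.Jk, 05.50.+q

## I. Introduction

Kinetic Ising ferromagnets in time dependent fields are standard examples of systems driven out of equilibrium [1,2]. Reversal by a single pulse has been studied by simulation and by approximate solution of the meanfield equation [3]. For oscillating fields, simulations identify the period average as the field conjugate to the dynamic order parameter [4]. The meanfield phase diagram in such fields was recently extended in [5].

Acharyya [6] considered a periodic train of pulses. Integrating the meanfield equation, he found that the minimum reversing strength $h^r_{min}$ is linear in the period at high temperature and small period. A Monte Carlo study in three dimensions showed the same trend. The slope and the range of validity of the law were not derived.

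For a constant field, reversal by nucleation is rigorously understood. Schonmann [7] found the order of the logarithm of the lifetime in all dimensions at low temperature. Schonmann and Shlosman [8] found its exact asymptotics on the square lattice at all $T<T_c$; see also [9]. These proofs rest on detailed balance, which the pulses destroy. The stability theorem of [10] allows nonequilibrium perturbations, but concerns the uniqueness regime. Ordinary averaging estimates do not suffice either, because their errors accumulate over the exponentially long lifetime.

Our main result, Theorem 3, is a comparison between periodic and constant fields in which no error accumulates. We know of no earlier result of this kind. The strategy of comparing the derivatives of one expectation with respect to two perturbations is due to Aizenman and Grimmett [11], in percolation. The new ingredient is an inequality for the time variation of the response function.

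Section II describes the models and proves that inequality. Section III gives the meanfield results and then those for general ferromagnets. Section IV is a summary.

## II. Model and method

Time is measured in units of the single spin relaxation time. The applied field is $-h(t)$, where $h$ is piecewise continuous, has period $P$ and mean $\bar h$, and satisfies $0\le h\le h_0$. The *impulsive field* of width $w\le P$ is

$$h(t)=h_0\quad\text{for } nP-w\le t<nP,\ \ n=1,2,\dots,\qquad h(t)=0\quad\text{otherwise}. \tag{1}$$

For this field $\bar h=h_0w/P$. We read the pulses of [6] as lasting one integration step, so that $w=0.01$ and the periodicity $\Delta t$ used there is $P/w$.

### Meanfield equation

For $0<T<1$ the magnetisation obeys [2]

$$\dot m=-m+\tanh\frac{m-h(t)}{T},\qquad m(0)=1. \tag{2}$$

Reversal means that $m(t)<0$ at some time. Put

$$F(m)=\tanh\frac mT-m,\qquad N(m)=\tanh\frac mT-\tanh\frac{m-h_0}{T}>0 .$$

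For the field (1), $\dot m=F$ between pulses and $\dot m=F-N$ during a pulse. The positive zero of $F$ is denoted by $m_0$.

### General ferromagnet

Take finitely many spins $\sigma_x=\pm1$, with couplings $J_{xy}=J_{yx}\ge0$, $J_{xx}=0$, and arbitrary static fields $g_x$. The latter may include a boundary condition. Write

$$S_x=g_x+\sum_yJ_{xy}\sigma_y,\qquad K=\max_x\Big(|g_x|+\sum_yJ_{xy}\Big).$$

Each spin is updated at rate one. It is set to $+1$ with probability $p(S_x-h(t))$, where $p(z)=\frac12[1+\tanh(z/T)]$, and to $-1$ otherwise. This is the heat-bath rule, whose meanfield limit is (2). Here $T>0$ is arbitrary, and all spins are initially up.

Let $f\ge0$ be an increasing function of the spins and $k\ge0$ a decreasing one. Define

$$Z_t[h]=\mathbb E\Big[f(\sigma(t))\exp\Big(-\int_0^tk(\sigma(s))\,ds\Big)\Big]. \tag{3}$$

With $k=0$ this covers the mean magnetisation, up to an additive constant. With $f=1$ and $k$ a large multiple of the indicator of $\{\sum_x\sigma_x\le0\}$, it tends to $\mathrm{Prob}(T_r>t)$. Here the reversal time $T_r$ is the first time at which $\sum_x\sigma_x\le0$.

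The standard monotone coupling [12] gives two facts.

* **(M1)** Increasing $h$ cannot increase $Z$.
* **(M2)** Inserting an extra stretch of evolution at the start cannot increase $Z$.

The second holds because the extra stretch can only lower the spins and the exponential weight.

### The response inequality

Let $h^0,h^1$ be two field histories on an interval $[t_1,t]$, with values in $[0,h_0]$. For $0\le\theta\le1$, run the dynamics from the all-up state at time $t_1$, with update probabilities

$$p_x=(1-\theta)\,p(S_x-h^0(s))+\theta\,p(S_x-h^1(s)).$$

Call the resulting expectation of type (3) $Z(\theta)$.

Let $\sigma^x$ denote $\sigma$ with spin $x$ flipped, and let $D_xu=u|_{\sigma_x=+1}-u|_{\sigma_x=-1}$. With $\eta_x=(1+\sigma_x)/2$, the generator is

$$Lu=\sum_y(p_y-\eta_y)D_yu .$$

Define

$$u_s(\sigma)=\mathbb E\big[f(\sigma(t))\,e^{-\int_s^tk}\,\big|\,\sigma(s)=\sigma\big],\qquad
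\langle\phi\rangle_s=\mathbb E\big[\phi(\sigma(s))\,e^{-\int_{t_1}^sk}\big].$$

The function $u_s$ is nonnegative, and it is increasing by the monotone coupling. The backward and forward equations read

$$(\partial_s+L-k)u_s=0,\qquad \frac{d}{ds}\langle\phi_s\rangle_s=\langle(\partial_s+L-k)\phi_s\rangle_s . \tag{4}$$

Finally put $q_x=\mathrm{sech}^2(S_x/T)$ and

$$\kappa=\mathrm{sech}^2\frac{K+h_0}{T},\qquad I(s)=\sum_x\langle D_xu_s\rangle_s,\qquad R(s)=\sum_x\langle q_xD_xu_s\rangle_s .$$

Lemma 2 will show that $R(s)$ measures the response of $Z$ to a field applied at time $s$.

**Lemma 1.** *We have $0\le\kappa I\le R\le I$ and, for almost every $s$,*

$$|R'-R|\le\frac3\kappa\,(I-I'). \tag{5}$$

*In particular $I'\le I$, so that*

$$I(r)\ge e^{-(s-r)}I(s)\qquad(r\le s). \tag{6}$$

*Proof.* The first claim follows from $D_xu_s\ge0$ and $\kappa\le q_x\le1$.

For (5) we use the product rule $D_x(ab)(\sigma)=a(\sigma)D_xb+(D_xa)\,b(\sigma^x)$. Neither $p_x$ nor $D_xu$ depends on $\sigma_x$, so

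$$D_xLu=LD_xu-D_xu+\sum_{y\ne x}(D_xp_y)\,(D_yu)(\sigma^x).$$

Applying $D_x$ to the backward equation therefore gives

$$(\partial_s+L-k)D_xu=D_xu-B_x,\qquad
B_x=\sum_{y\neq x}(D_xp_y)(D_yu)(\sigma^x)-(D_xk)\,u(\sigma^x).$$

Now $D_xk\le0$. Also $D_xp_y\ge\kappa J_{xy}/T$, because $p'\ge\kappa/(2T)$ on $[-K-h_0,K]$. Hence $B_x\ge0$, and (4) yields

$$I-I'=\sum_x\langle B_x\rangle_s\ \ge\ \frac\kappa T\sum_{x,y}J_{xy}\big\langle(D_yu)(\sigma^x)\big\rangle_s . \tag{7}$$

Let $c_y\le1$ be the flip rate of spin $y$. For any function $\phi$,

$$L(q_x\phi)=q_xL\phi+\sum_yc_y\,[q_x(\sigma^y)-q_x(\sigma)]\,\phi(\sigma^y).$$

Taking $\phi=D_xu$ in (4), we obtain

$$R'-R=-\sum_x\langle q_xB_x\rangle_s+\sum_{x,y}\big\langle c_y\,[q_x(\sigma^y)-q_x(\sigma)]\,(D_xu)(\sigma^y)\big\rangle_s .$$

The first sum is at most $I-I'$ in modulus. Since $|(\mathrm{sech}^2)'|<1$, we have $|q_x(\sigma^y)-q_x(\sigma)|\le2J_{xy}/T$. By (7) and the symmetry of $J$, the second sum is at most $(2/\kappa)(I-I')$ in modulus. This proves (5). ∎

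**Lemma 2.** *Suppose that, for every $\theta$,*

$$\int_{t_1}^th^0R\,ds\ \ge\ e^{4h_0/T}\int_{t_1}^th^1R\,ds .$$

*Then $Z(0)\le Z(1)$.*

*Proof.* Duhamel's formula gives

$$Z'(\theta)=\int_{t_1}^t\sum_x\big\langle[p(S_x-h^1)-p(S_x-h^0)]\,D_xu_s\big\rangle_s\,ds .$$

The logarithmic derivative of $\mathrm{sech}^2$ is at most 2 in modulus. For $0\le a\le h_0$, the difference $p(S_x)-p(S_x-a)$ thus lies between the two values $e^{\pm2h_0/T}aq_x/(2T)$. Therefore

$$Z'(\theta)\ge\frac1{2T}\int_{t_1}^t\big(e^{-2h_0/T}h^0-e^{2h_0/T}h^1\big)R\,ds\ge0 .\qquad∎$$

## III. Results

### A. The meanfield threshold

Call a solution $y(s)$, $0\le s\le w$, of $\dot y=F(y)-N(y)$ *admissible* if it stays in $(0,m_0)$.

**Theorem 1.** *For the field (1), equation (2) reverses if and only if*

$$P<P_c(h_0):=\min_{y\ \mathrm{admissible}}\int_0^w\frac{N(y(s))}{F(y(s))}\,ds . \tag{8}$$

*If no solution is admissible, $P_c=\infty$.*

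This adapts the minimum recovery time criterion of Meyer et al. [13], for instantaneous kicks of fixed size, to pulses of finite width.

*Proof.* Let $\Pi$ be the period map of (2). It is increasing, $\Pi(0)<0$, and $\Pi(b)<b$ for $b\ge m_0$. A solution that reaches $m\le0$ never becomes positive again. Since $\Pi^n(1)$ decreases to the largest fixed point of $\Pi$,

$$\text{reversal fails}\iff\Pi(b)\ge b\ \text{ for some } b\in(0,m_0). \tag{9}$$

For such $b$ the orbit stays in $(0,m_0)$.

On that interval use the increasing coordinate $\Theta(m)=\int^m dm'/F(m')$, which tends to $\mp\infty$ at the two ends. Then $\dot\Theta=1$ between pulses and $\dot\Theta=1-N/F$ during a pulse. Hence

$$\Theta(\Pi(b))-\Theta(b)=P-\int_0^w\frac NF\,ds ,$$

where the integral is taken along the pulse part of the orbit. Every admissible $y$ arises from some $b$.

It remains to see that the minimum in (8) is attained. The admissible starting points form an open interval. The integral equals $w+\Theta(y(0))-\Theta(y(w))$, which diverges at both ends of that interval. ∎

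**Corollary 1.** *(a) For $n\ge1$ define*

$$h_*(n)=\sup_{0<m<m_0}\Big\{m-T\,\mathrm{artanh}\big[m-(n-1)F(m)\big]\Big\}, \tag{10}$$

*with $h_*=\infty$ if the argument of artanh reaches $-1$. Then $h^r_{min}\le h_*(P/w)$. Moreover $h^r_{min}\to h_*(n)$ as $w\to0$ with $P/w=n$ fixed.*

*(b) If $w<\ln(1+m_0)$, some finite strength reverses the magnetisation if and only if*

$$P<P_\infty:=w+\min_{e^w-1<b<m_0}\int_{(1+b)e^{-w}-1}^{\,b}\frac{dm}{F(m)}<\infty . \tag{11}$$

*Proof.* (a) The inequality $N(m)>nF(m)$ holds exactly when $h_0$ exceeds the expression in braces. If $h_0>h_*(n)$, it holds throughout $(0,m_0)$, and (8) gives $P_c>nw$.

If $h_0<h_*(n)$, then $N<nF$ on some open interval. Since $|\dot y|\le2$, for small $w$ there is an admissible solution that stays in this interval. Then $P_c<nw$.

(b) The proof of Theorem 1 also applies to $h_0=\infty$. In that case $\dot y=-1-y$ and $P_c=P_\infty$. If infinite pulses do not reverse, finite ones do not either. If infinite pulses make $m$ negative at some time, so do large finite ones, by continuous dependence. ∎

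At $n=1$, (10) is the static coercive field $h_c=\sqrt{1-T}-T\,\mathrm{artanh}\sqrt{1-T}$. The table compares the formula with the six thresholds quoted in [6].

| $T$ | $P/w$ | Eq. (10) | Ref. [6] |
|---|---|---|---|
| 0.80 | 1 (static) | 0.0622 | 0.07 |
| 0.80 | 6 | 0.3299 | 0.33 |
| 0.80 | 8 | 0.4287 | 0.43 |
| 0.90 | 1 (static) | 0.0215 | 0.03 |
| 0.90 | 6 | 0.1249 | 0.13 |
| 0.90 | 8 | 0.1648 | 0.17 |

Each quoted value is (10) rounded up to two decimals. Near the critical temperature, the whole dependence on the period has a closed form.

**Theorem 2.** *Fix $w$ and let $\epsilon=1-T\downarrow0$. Uniformly in $P\ge w$,*

$$h^r_{min}=\frac{m_0}{w}\,G(\epsilon P)\,[1+O(\epsilon)],\qquad G(s)=\frac{2\sinh(s/3)}{\sqrt{3+4\sinh^2(s/3)}} . \tag{12}$$

*Proof.* Let $\Phi_s$ be the flow of $\dot m=F(m)$. Recall that $m_0^2=3\epsilon[1+O(\epsilon)]$. We first consider $h_0\le2m_0/w$.

Compare a free and a pulsed solution starting at the same point of $[0,m_0]$, and let $\delta\geq 0$ be their difference. The bounds $F'\le1/T-1$ and $N\le h_0/T$ give $\delta=O(\sqrt\epsilon)$ during the pulse. All arguments of $\tanh$ are then $O(\sqrt\epsilon)$, so $F'=O(\epsilon)$ and $N=h_0[1+O(\epsilon)]$. It follows that $\delta(w)=h_0w[1+O(\epsilon)]$. Uniformly for $b\in[0,m_0]$,

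$$\Pi(b)=\Phi_P(b)-h_0w[1+O(\epsilon)] .$$

By (9),

$$w\,h^r_{min}=[1+O(\epsilon)]\max_{0\le b\le m_0}[\Phi_P(b)-b].$$

The maximum is less than $m_0$, so the restriction on $h_0$ is harmless.

The function $F(m)/m$ is analytic in $m^2$ and vanishes at $m_0^2$. Its derivative with respect to $m^2$ is $-\frac13+O(\epsilon)$ on $[0,m_0^2]$. Thus $x=m/m_0\in[0,1]$ obeys

$$\dot x=\epsilon\,x(1-x^2)[1+O(\epsilon)] .$$

So $\Phi_P(b)/m_0$ lies between the values of the flow of $\dot x=x(1-x^2)$ at two times $\epsilon P[1\pm O(\epsilon)]$.

That flow takes $x$ to $x/\sqrt{v+(1-v)x^2}$ in time $s$, where $v=e^{-2s}$. The displacement is largest when $v+(1-v)x^2=v^{2/3}$, and there it equals

$$\frac{(1-v^{1/3})^{3/2}}{(1-v)^{1/2}}=G(s).$$

Finally, with $z=s/3$,

$$0<\frac{sG'(s)}{G(s)}=\frac{3z\coth z}{3+4\sinh^2z}\le1 .$$

A relative change $O(\epsilon)$ in $s$ therefore changes $G$ by a relative $O(\epsilon)$. ∎

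Since $h_c=\frac23\epsilon^{3/2}[1+O(\epsilon)]$, expanding (12) gives

$$h^r_{min}=h_c\,\frac Pw\Big[1-\frac{(\epsilon P)^2}{18}+O\big(\epsilon+(\epsilon P)^4\big)\Big]. \tag{13}$$

This is the linear law of [6], with slope $h_c/w$. For $P\gg1/\epsilon$ the threshold saturates at $m_0/w$.

### B. Arbitrary ferromagnets

We return to the spin system of Section II, and allow any periodic waveform. A constant $a$ in $Z_t[a]$ stands for the static field $-a$.

**Theorem 3.** *Put $C=10/\kappa^2$ and $\alpha=\max\{1-CP,\ \kappa e^{-P}\}$, and let*

$$a_+=e^{4h_0/T}(1+CP)\,\bar h,\qquad a_-=e^{-4h_0/T}\,\alpha\,\bar h . \tag{14}$$

*For all $f$ and $k$ as in (3), and all $t\ge1+P$,*

$$Z_{t+1}[a_+]\ \le\ Z_t[h]\ \le\ Z_{t-1-P}[a_-]. \tag{15}$$

The fields $a_\pm$ do not depend on $t$, on the observable or on the number of spins. They depend on the couplings only through $K$.

*Proof.* **Step 1: averaging.** Let $I,R$ be as in Lemma 1, and let $r\le t$. The function $\Gamma(s)=\int_r^s(h-\bar h)$ satisfies $|\Gamma|\le\bar hP$. Integrating by parts and using (5),

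$$\Big|\int_r^t(h-\bar h)R\Big|\le\bar hP\Big[R(t)+\int_r^t|R'|\Big]
\le\bar hP\Big[I(t)+\int_r^tR+\frac3\kappa\Big(\int_r^tI+I(r)-I(t)\Big)\Big].$$

The terms in $I(t)$ have a negative total coefficient, and $I\le R/\kappa$. Hence

$$\Big|\int_r^t(h-\bar h)R\Big|\le\bar hP\Big[\frac4{\kappa^2}\int_r^tR+\frac3\kappa I(r)\Big]. \tag{16}$$

The error is bounded by the total response and one boundary term. This is why it does not accumulate.

**Step 2: the left inequality.** If $a_+>h_0$, it follows from (M1) and (M2). Otherwise work on $[-1,t]$. Take $h^0=a_+$ throughout. Take $h^1=0$ on $[-1,0)$ and $h^1=h$ on $[0,t]$.

By (6),

$$\int_{-1}^0R\ge\kappa(1-e^{-1})I(0)\ge\frac\kappa2 I(0).$$

Then (16) with $r=0$ gives

$$\int_0^thR\le\bar h\Big(1+\frac{4P}{\kappa^2}\Big)\int_0^tR+\bar h\,\frac{6P}{\kappa^2}\int_{-1}^0R\le\bar h\,(1+CP)\int_{-1}^tR .$$

Lemma 2 and (M2) give $Z_{t+1}[a_+]=Z(0)\le Z(1)\le Z_t[h]$.

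**Step 3: the right inequality.** Work on $[0,t]$ and put $t_0=1+P$. Take $h^0=h$. Take $h^1=0$ on $[0,t_0)$ and $h^1=a_-$ on $[t_0,t]$; note that $a_-\le h_0$. By Lemma 2 and (M2), it suffices to prove

$$\int_0^thR\ \ge\ \alpha\,\bar h\int_{t_0}^tR . \tag{17}$$

We treat the two entries of $\alpha$ separately.

For $s\in[t_0,t]$, (6) gives

$$\int_{s-P}^sh(r)R(r)\,dr\ge\kappa e^{-P}\,\bar hP\,I(s)\ge\kappa e^{-P}\,\bar hP\,R(s).$$

Integrate over $s$. The left side is then at most $P\int_0^thR$. This proves (17) with $\kappa e^{-P}$ in place of $\alpha$.

The other entry matters only if $CP<1$, that is, if $P<\kappa^2/10\le0.1$. The interval $[0,t_0]$ contains at least $1/P$ full periods, so $\int_0^{t_0}h\ge\bar h$. By (6),

$$\int_0^{t_0}hR\ge\kappa e^{-1.1}\,\bar h\,I(t_0)\ge0.3\,\kappa\,\bar h\,I(t_0)\ge\frac{3P}\kappa\,\bar h\,I(t_0).$$

This covers the boundary term of (16) at $r=t_0$. Therefore

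$$\int_0^thR\ge\bar h\Big(1-\frac{4P}{\kappa^2}\Big)\int_{t_0}^tR\ge\bar h\,(1-CP)\int_{t_0}^tR .\qquad∎$$

Applied to $\mathrm{Prob}(T_r>t)$, the theorem bounds the whole distribution of the reversal time. Integrating over $t$ gives

$$\mathbb E_{a_+}T_r-1\ \le\ \mathbb E_hT_r\ \le\ \mathbb E_{a_-}T_r+1+P .$$

The form of the dependence on $P$ in (14) cannot be improved in this generality. Consider free spins in the field (1). At long times, $-m$ oscillates between

$$\tanh\frac{h_0}T\cdot\frac{e^w-1}{e^P-1}\qquad\text{and}\qquad\tanh\frac{h_0}T\cdot\frac{1-e^{-w}}{1-e^{-P}} .$$

For short weak pulses these correspond to the static fields $\bar hP/(e^P-1)$ and $\bar hP/(1-e^{-P})$. So the first order corrections in $P$, the linear growth of $a_+/\bar h$ and the exponential decay of $a_-/\bar h$ all occur.

We now deduce the linear law. Fix a reversal criterion of the form $Z_t\le z$. Examples are "the mean magnetisation at time $t$ is not positive" and "$\mathrm{Prob}(T_r\le t)\ge\frac12$". Let $h_s(t)$ be the infimum of the static strengths that meet it. Let $h^r_{min}(t)$ be the same infimum for the impulsive field (1).

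**Corollary 2.** *Suppose $t\ge1+P$ and $h^r_{min}(t)<\infty$. With $h_0=h^r_{min}(t)$ in the constants,*

$$\frac{e^{-4h_0/T}}{1+CP}\,h_s(t+1)\ \le\ \frac wP\,h^r_{min}(t)\ \le\ \frac{e^{4h_0/T}}{\alpha}\,h_s(t-1-P). \tag{18}$$

*Proof.* If $h_0>h^r_{min}(t)$, then $Z_t[h]\le z$, and (15) gives $a_+\ge h_s(t+1)$. If $h_0<h^r_{min}(t)$, then $Z_t[h]>z$, and (15) gives $a_-\le h_s(t-1-P)$. Let $h_0\to h^r_{min}(t)$ and use $\bar h=h_0w/P$. If $h^r_{min}(t)=0$, the right inequality is trivial. ∎

For weak pulses of small period, the threshold is thus linear in $P$ in every ferromagnet. The slope is the static threshold divided by $w$, with the observation time shifted by at most $1+P$.

### C. Infinite lattices

Take the nearest neighbour model on $\mathbb Z^d$, with $J=1$ and $g_x=0$, so that $K=2d$. At any fixed time, the dynamics in large boxes converges to the infinite volume dynamics [12]. Hence (15) and (18) hold for the magnetisation $m(t)=\mathbb E\,\sigma_0(t)$. We use the criterion $m(t)\le0$, and write $m^*$ for the spontaneous magnetisation.

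We need three known results for a static field $-a<0$ and the all-up initial state.

1. The Gibbs state is unique, and the dynamics converges to it [12,14]. Its magnetisation is $-M(a)$, with $M(a)>0$ and $M(a)\ge m^*$.

2. For $d\ge2$ and sufficiently low $T$, there are constants $0<\lambda_1\le\lambda_2<\infty$ with the following property [7]. As $a\downarrow0$, the magnetisation at time $\exp(\lambda/a^{d-1})$ tends to $m^*$ if $\lambda<\lambda_1$, and to $-m^*$ if $\lambda>\lambda_2$.

3. For $d=2$ this holds at every $T<T_c$, with $\lambda_1=\lambda_2=\lambda_c$ [8]. In our units $\lambda_c=W^2/(24Tm^*)$, where $W$ is the surface free energy of the Wulff droplet of unit area.

**Corollary 3.** *Fix $P$ and $w$ in (1).*

*(a) For every $d$, every $T>0$ and every $h_0>0$,*

$$\limsup_{t\to\infty}m(t)\le-M(a_-)<0 .$$

*Consequently $h^r_{min}(t)\to0$ as $t\to\infty$.*

*(b) In the setting of 2 or 3, put $X(t)=(w/P)\,h^r_{min}(t)\,(\ln t)^{1/(d-1)}$. With $C$ and $\alpha$ evaluated at $h_0=0$,*

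$$\frac{\lambda_1^{1/(d-1)}}{1+CP}\le\liminf_{t\to\infty}X(t)\le\limsup_{t\to\infty}X(t)\le\frac{\lambda_2^{1/(d-1)}}{\alpha}. \tag{19}$$

*Proof.* For (a), let $t\to\infty$ in the right inequality of (15) and use result 1.

For (b), results 2 and 3, together with (M1), show that all limit points of $h_s(t)^{d-1}\ln t$ lie in $[\lambda_1,\lambda_2]$. Insert this in (18), where $h_0\to0$ by (a). ∎

On the square lattice the two sides of (19) meet as $P\to0$. At every $T<T_c$, taking $t\to\infty$ first,

$$h^r_{min}(t)=\frac Pw\cdot\frac{W^2}{24\,T\,m^*\ln t}\,\big[1+O(P)+o(1)\big]. \tag{20}$$

The lattice and the meanfield model therefore share the linear law, but differ in the meaning of the threshold. The meanfield threshold is positive at infinite observation time, and can be infinite by (11). On the infinite lattice it is an effect of the finite observation time only.

## IV. Summary

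We have proved that a periodic opposing field acts on any Ising ferromagnet with heat-bath dynamics like a constant field lying between the two values (14). The comparison is uniform in size and time, and covers the full distribution of the reversal time. It yields the linear law for $h^r_{min}$ without the meanfield approximation. It also shows that every pulse train reverses an infinite hypercubic lattice, and it gives the slope (20) in two dimensions.

For the meanfield equation we obtained the exact reversal criterion (8), the cut-off period (11) and the scaling form (12). The short pulse formula (10) accounts for all the numerical thresholds quoted in [6].

Two points remain open. At a fixed period, our lattice bounds determine the slope only up to explicit factors, which are large for periods of several sweeps. Also, Lemma 1 uses the strict monotonicity of the heat-bath probabilities, so it does not cover the Metropolis rule used in the simulations of [6].

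## References

[1] B. K. Chakrabarti and M. Acharyya, Rev. Mod. Phys. **71**, 847 (1999).

[2] T. Tomé and M. J. de Oliveira, Phys. Rev. A **41**, 4251 (1990).

[3] A. Misra and B. K. Chakrabarti, arXiv:cond-mat/9805289 and arXiv:cond-mat/0003294.

[4] D. T. Robb, P. A. Rikvold, A. Berger and M. A. Novotny, Phys. Rev. E **76**, 021124 (2007).

[5] R. Xu, F. Khodabandehlou and C. Maes, *Critical behavior of the driven Curie-Weiss model*, arXiv:2607.05130.

[6] M. Acharyya, *Nonequilibrium magnetisation reversal by periodic impulsive fields in Ising meanfield dynamics*, arXiv:1005.0562.

[7] R. H. Schonmann, Commun. Math. Phys. **161**, 1 (1994).

[8] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194**, 389 (1998).

[9] A. Gaudillière, P. Milanesi and M. E. Vares, arXiv:1809.07044.

[10] N. Crawford and W. De Roeck, arXiv:1612.02620.

[11] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

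[12] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chapters I, III and IV.

[13] K. Meyer et al., *Quantifying resilience to recurrent ecosystem disturbances using flow-kick dynamics*, arXiv:1803.07650.

[14] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chapter 3.
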